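\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ECA}{\mathcal{ECA}}
\newcommand{\EVA}{\mathcal{EVA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}{\langle\ ,\ \rangle}

\begin{document}

\title{Vertex algebroids and coordinate frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Gorbounov, Malikov and
Schechtman on the obstruction to the existence of an exact vertex algebroid,
in the form in which it appears as Theorem 4.4.2 of \cite{B2}.

Let $X$ be a smooth variety over $\bbC$, a complex manifold or a
$C^\infty$-manifold. Exact vertex algebroids exist locally on $X$, and any two
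differ by an exact Courant algebroid. Their stack $\EVA_{\cO_X}$ therefore has
a class in $H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$. The theorem says that this
class is $2\ch_2(\Omega^1_X)$. The factor $2$ depends on a normalization,
which is discussed in \ref{rem:norm}.

Our proof consists in showing that a vertex algebroid carries an explicit
cochain whose coboundary is the standard cocycle for $2\ch_2$. Take coordinate
systems $x,y,z$, and lift their coordinate vector fields in any way to sections
$e_a,f_b,g_c$ of the algebroid. Put
\[
\beta(e,f)=\langle e_a,f_b\rangle\,dx^a\wedge dy^b,\qquad
h(e)=\tfrac13\langle[e_a,e_b],e_c\rangle\,dx^a\wedge dx^b\wedge dx^c .
\]
If $A_{xy}$ is the difference of the flat connections on $\cT_X$ defined by $y$
and by $x$, then
\begin{align*}
\beta(f,g)-\beta(e,g)+\beta(e,f)&=-\Tr(A_{xy}\wedge A_{yz}),\\
h(f)-h(e)+d\beta(e,f)&=\tfrac13\Tr(A_{xy}^3).
\end{align*}
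The right hand sides are the two components of the cocycle. Both traces come
from a single lemma (\ref{lem:key}), proved by one application of the axiom
for $\langle\varphi*v,w\rangle$. The only result we quote is the torsor
structure of $\EVA_{\cO_X}$, which is needed to state the theorem and which
\cite{B2} quotes as well.

The original proofs \cite{GMS1,GMS2} attach a model algebroid to each chart,
solve for the transition maps between the models, and calculate how these
maps compose and what they do to the bracket. See \cite{N} for this calculation
in terms of free fields and \cite{C} for its reformulation in terms of
connections. The proof in \cite{B2,B3}, which follows \cite{BD}, passes instead
through the differential graded vertex algebroid over the de Rham complex and
the classification of Courant extensions of transitive Lie algebroids. Other
approaches use formal loop spaces \cite{KV} and Gelfand--Kazhdan descent
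\cite{GGW}. The argument below is closest to that of \cite{GMS2}, and
\eqref{eq:D} may be read as the leading term of the transition formula found
there. The saving is that the rest of that formula is never needed. We use no
model algebroid, impose no condition on the lifts, and never expand a bracket
of the form $[\varphi*v,\psi*w]$.

Section 2 fixes the definitions and states the theorem. Section 3 establishes
the two identities and deduces the theorem from them.

The form $h(e)$ is modeled on the curvature of a connection on an exact Courant
algebroid, introduced by P.~\v Severa \cite{S}. Without its right hand side,
the second identity corresponds to his formula for the change of curvature.
That the $2$-form component of the obstruction can be found by
skew-symmetrization was observed in no.~5 of \cite{GMS1}.

\section{Exact vertex algebroids}

\subsection{Definition}
An \emph{exact vertex $\cO_X$-algebroid} is an extension of sheaves of
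$\bbC$-vector spaces
\[
0\longrightarrow\Omega^1_X\longrightarrow\cV
\overset{\pi}{\longrightarrow}\cT_X\longrightarrow0
\]
with three $\bbC$-bilinear operations: a product $*:\cO_X\times\cV\to\cV$
extending the usual one on $\Omega^1_X$, a bracket
$[\ ,\ ]:\cV\times\cV\to\cV$, and a symmetric pairing
$\ip:\cV\times\cV\to\cO_X$. One requires $\pi(\varphi*v)=\varphi\pi(v)$,
$\pi([v,w])=[\pi(v),\pi(w)]$ and
\begin{align}
\langle v,\alpha\rangle&=\iota_{\pi(v)}\alpha, \label{ax:form}\\
\langle\varphi*v,w\rangle&=\varphi\langle v,w\rangle-\pi(v)(\pi(w)(\varphi)),
\label{ax:pair}\\
[v,w]+[w,v]&=d\langle v,w\rangle, \label{ax:symm}\\
\pi(u)(\langle v,w\rangle)&=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,
\label{ax:inv}\\
[u,[v,w]]&=[[u,v],w]+[v,[u,w]] \label{ax:jac}
\end{align}
for $u,v,w\in\cV$, $\alpha\in\Omega^1_X$, $\varphi\in\cO_X$. The remaining
axioms, which will not enter our calculations, are
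\begin{gather*}
1*v=v,\qquad [v,d\varphi]=d(\pi(v)(\varphi)),\\
[v,\varphi*w]=\pi(v)(\varphi)*w+\varphi*[v,w],\\
\varphi*(\psi*v)-(\varphi\psi)*v=\pi(v)(\varphi)\,d\psi+\pi(v)(\psi)\,d\varphi .
\end{gather*}
(The last one is printed with the opposite sign in \cite{B1,B2}. Pairing both
sides with a section of $\cV$ shows that \eqref{ax:pair} forces the sign given
here.)

Morphisms preserve the operations and induce the identity on $\Omega^1_X$ and
on $\cT_X$. The resulting stack in groupoids is $\EVA_{\cO_X}$.

\subsection{The torsor structure}\label{ss:torsor}
For $H\in\Omega^{3,cl}_X$ and $B\in\Omega^2_X$ put
\begin{equation}\label{eq:twist}
[v,w]_H=[v,w]+\tfrac12\iota_{\pi(w)}\iota_{\pi(v)}H,\qquad
\exp(B)(v)=v+\tfrac12\iota_{\pi(v)}B .
\end{equation}
Write $\cV_H$ for $\cV$ with its bracket replaced by $[\ ,\ ]_H$. An isomorphism
$\cV'\to\cV$ is also an isomorphism $\cV'_H\to\cV_H$, and it commutes with
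$\exp(B)$.

It is known that $\EVA_{\cO_X}$ is a torsor under the stack $\ECA_{\cO_X}$ of
exact Courant algebroids (\cite{B1,B3}; for varieties this is Theorem 7.2 of
\cite{GMS2}). A connection with curvature $H$ on an exact Courant algebroid
$\cQ$ identifies $\cV+\cQ$ with $\cV_H$. Spelled out, the torsor property is
therefore the following statement.
\begin{enumerate}
\item Exact vertex algebroids exist locally on $X$. If $\cV$ is one, so is
$\cV_H$.
\item Given $\cV$ and $\cV'$, there exist, locally on $X$, a closed $3$-form $H$
and an isomorphism $\phi:\cV'\to\cV_H$.
\item The isomorphisms $\cV_H\to\cV_{H'}$ are exactly the maps $\exp(B)$ with
$dB=H-H'$.
\end{enumerate}
In particular the pairs $(H,\phi)$ in (2), which correspond to connections on
$\cV'-\cV$, form an $\Omega^2_X$-torsor.

\subsection{The class of $\EVA_{\cO_X}$}

\subsubsection{}\label{sss:class}
Choose an open cover $\{U_i\}$ of $X$ and an exact vertex algebroid $\cV_i$ on
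each $U_i$. We take the $U_i$ affine in the algebraic case and Stein in the
analytic case, so that $H^1(U_i\cap U_j;\Omega^2_X)=0$ in all three settings.
By \ref{ss:torsor} there are closed $3$-forms $H_{ij}$ and isomorphisms
$\phi_{ij}$ on double intersections, and then unique $2$-forms $B_{ijk}$ on
triple intersections, such that
\begin{equation}\label{eq:glue}
\phi_{ij}:\cV_i\to(\cV_j)_{H_{ij}},\qquad
\phi_{ik}=\exp(B_{ijk})\circ\phi_{jk}\circ\phi_{ij}.
\end{equation}
They satisfy $\check\partial B=0$ and $dB=\check\partial H$. Thus $(B,H)$ is a
\v Cech $2$-cocycle of the complex $\Omega^2_X\to\Omega^{3,cl}_X$, placed in
degrees $0$ and $1$. Its cohomology class is \emph{the class of $\EVA_{\cO_X}$}.
This is the construction of \cite[3.7.1]{B2}, applied to
$\cQ_{ij}=\cV_i-\cV_j$.

The $2$-coboundaries of this complex are the pairs
\begin{equation}\label{eq:cobound}
(\beta_{jk}-\beta_{ik}+\beta_{ij},\ \ h_j-h_i+d\beta_{ij}),
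\end{equation}
where the $\beta_{ij}$ are $2$-forms and the $h_i$ are closed $3$-forms.

\subsubsection{The Chern character}
Let $\cE$ be a vector bundle trivialized on each $U_i$. Let $\nabla_i$ be the
corresponding flat connections, and $A_{ij}=\nabla_j-\nabla_i$. The class
$2\ch_2(\cE)$ is, by definition, that of the cocycle
\begin{equation}\label{eq:ch}
\bigl(-\Tr(A_{ij}\wedge A_{jk}),\ \ \tfrac13\Tr(A_{ij}^3)\bigr),
\end{equation}
where $A^3=A\wedge A\wedge A$. Written in terms of transition matrices, this is
twice the cocycle (ACS) in the introduction to \cite{GMS2}. It is also the
Pontryagin cocycle of \cite[3.6]{B2} for the trace pairing, with the $3$-form
scaled as the cocycle condition requires.

Replacing every $A_{ij}$ by minus its transpose does not change \eqref{eq:ch}.
Hence $\ch_2(\Omega^1_X)=\ch_2(\cT_X)$.

\subsubsection{Theorem \textup{(\cite{GMS2}, \cite{B2})}}\label{thm:main}
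\emph{The stack $\EVA_{\cO_X}$ has class $2\ch_2(\Omega^1_X)$ in
$H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$.}

\smallskip
The proof is in \ref{ss:proof}.

\subsubsection{Remark}\label{rem:norm}
The constant in the theorem depends on how skew-symmetric tensors are identified
with forms. In \eqref{eq:twist} a skew-symmetric section of
$\Omega^1_X\otimes\Omega^1_X$ is identified with its image under the wedge
product. This accounts for the $\frac12$ in $\exp(B)$, and the $\frac12$ in
$[\ ,\ ]_H$ is then dictated by (3) of \ref{ss:torsor}. This is the
normalization in which the constant $2$ printed in \cite{B2} is correct. If both
factors $\frac12$ are dropped, as in \cite{B3}, the cocycle $(B,H)$ is halved
and the class becomes $\ch_2(\Omega^1_X)$, which is the value stated there. The
two statements are equivalent. The sign is fixed by the direction of the arrows
in \eqref{eq:glue}.

\section{Frames}

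Until \ref{ss:proof} we work with one exact vertex algebroid $\cV$ on an open
subset of $X$. Repeated indices $a,b,c,m$ are summed from $1$ to $n=\dim X$.

\subsection{Coordinates}
A \emph{coordinate system} is an $n$-tuple of functions $x=(x^a)$ whose
differentials form a basis of $\Omega^1_X$. These exist locally, also in the
Zariski topology. The dual vector fields commute. Let $\nabla^x$ be the flat
connection on $\cT_X$ for which they are horizontal, and put
$A_{xy}=\nabla^y-\nabla^x$.

The vector fields of the coordinate systems $x$, $y$, $z$ will be denoted
$\partial_a$, $\eta_b$, $\zeta_c$. Matrices are always taken in the basis
$\partial_a$. If $\gamma^b_c=\partial_c y^b$ is the Jacobian matrix, then
$\partial_c=\gamma^b_c\eta_b$ and $(\gamma^{-1})^m_b=\eta_b(x^m)$, so that
\begin{equation}\label{eq:A}
A_{xy}=\gamma^{-1}d\gamma,\qquad\text{that is,}\qquad
(A_{xy})^m_c=\eta_b(x^m)\,d(\partial_cy^b).
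\end{equation}

\subsection{The forms associated to frames}

\subsubsection{Definition}
A \emph{frame} of $\cV$ over $x$ is an $n$-tuple $e=(e_a)$ of sections of $\cV$
with $\pi(e_a)=\partial_a$.

\subsubsection{}
Frames exist locally because $\pi$ is surjective. Let $e$, $f$, $g$ be frames
over $x$, $y$, $z$ respectively. Define
\begin{align*}
\rho_e(v)&=\langle e_a,v\rangle\,dx^a\qquad(v\in\cV),\\
\beta(e,f)&=\langle e_a,f_b\rangle\,dx^a\wedge dy^b=\rho_e(f_b)\wedge dy^b,\\
T(e,f,g)&=\langle[e_a,f_b],g_c\rangle\,dx^a\wedge dy^b\wedge dz^c
=\rho_g([e_a,f_b])\wedge dx^a\wedge dy^b,\\
h(e)&=\tfrac13T(e,e,e).
\end{align*}
By \eqref{ax:form}, the map $\rho_e:\cV\to\Omega^1_X$ is the identity on
$\Omega^1_X$. Since the pairing is symmetric, $\beta(f,e)=-\beta(e,f)$ and
$\beta(e,e)=0$.

For a $p$-form $\omega$ one has
$dx^a\wedge\iota_{\partial_a}\omega=p\,\omega$. Hence \eqref{eq:twist} gives
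\begin{equation}\label{eq:equiv}
\beta(\exp(B)e,f)=\beta(e,f)+B,\qquad h_{\cV_H}(e)=h_{\cV}(e)+H,
\end{equation}
where the subscript indicates the algebroid in which $h$ is computed.

\subsubsection{Lemma}\label{lem:closed}
\emph{The form $h(e)$ is closed.}

\begin{proof}
Put $t_{abc}=\langle[e_a,e_b],e_c\rangle$. The brackets $[e_a,e_b]$ lie in
$\Omega^1_X$, so they are orthogonal to each other, and \eqref{ax:inv} gives
$\partial_mt_{abc}=\langle[e_m,[e_a,e_b]],e_c\rangle$. By \eqref{ax:jac} and
\eqref{ax:symm},
\[
[e_m,[e_a,e_b]]-[e_a,[e_m,e_b]]+[e_b,[e_m,e_a]]-dt_{mab}=0 .
\]
Pairing with $e_c$ we obtain
$\partial_mt_{abc}-\partial_at_{mbc}+\partial_bt_{mac}-\partial_ct_{mab}=0$.
Multiply by $dx^m\wedge dx^a\wedge dx^b\wedge dx^c$ and sum. Each of the four
terms contributes $3\,dh(e)$.
\end{proof}

\subsection{Comparison of two frames}
Put $D=\rho_f-\rho_e:\cV\to\Omega^1_X$, and let $L_m$ denote the Lie derivative
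along $\partial_m$.

\subsubsection{Lemma}\label{lem:key}
\emph{Let $(v_k,\omega_k)$ be a finite family of pairs with $v_k\in\cV$ and
$\omega_k\in\Omega^p_X$. Write $\pi(v_k)=\xi_k^c\partial_c$, and assume that
$\sum_k\xi^c_k\omega_k=0$ for every $c$. Then}
\[
\sum_kD(v_k)\wedge\omega_k=-\Tr(A_{xy}\wedge M),\qquad\text{\emph{where}}\quad
M^c_m=\sum_k\xi^c_k\,L_m\omega_k .
\]

\begin{proof}
We claim that, if $\pi(v)=\xi^c\partial_c$, then
\begin{equation}\label{eq:D}
D(v)=\xi^cD(e_c)+(\partial_m\xi^c)(A_{xy})^m_c .
\end{equation}
Since $D$ vanishes on $\Omega^1_X$, we may take $v=\xi^c*e_c$. By
\eqref{ax:pair},
\[
\rho_f(v)=\xi^c\rho_f(e_c)-\partial_c(\eta_b\xi^c)\,dy^b .
\]
Applying $L_c$ to $d\xi^c=(\eta_b\xi^c)\,dy^b$ and using \eqref{eq:A}, we find
\[
d(\partial_c\xi^c)=\partial_c(\eta_b\xi^c)\,dy^b+(\partial_m\xi^c)(A_{xy})^m_c .
\]
Therefore
$\rho_f(v)=\xi^c\rho_f(e_c)-d(\partial_c\xi^c)+(\partial_m\xi^c)(A_{xy})^m_c$.
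Subtracting the same formula for $f=e$ gives \eqref{eq:D}.

Now substitute \eqref{eq:D} into $\sum_kD(v_k)\wedge\omega_k$. The terms
containing $D(e_c)$ cancel by the assumption. Applying $L_m$ to the assumption
gives $\sum_k(\partial_m\xi^c_k)\,\omega_k=-M^c_m$, so the other terms add up to
$-(A_{xy})^m_c\wedge M^c_m$.
\end{proof}

\subsection{The two identities}

\subsubsection{Proposition}\label{prop:main}
\emph{For any frames $e$, $f$, $g$ of $\cV$ over $x$, $y$, $z$,}
\begin{align}
\beta(f,g)-\beta(e,g)+\beta(e,f)&=-\Tr(A_{xy}\wedge A_{yz}),\label{eq:I}\\
h(f)-h(e)+d\beta(e,f)&=\tfrac13\Tr(A_{xy}^3).\label{eq:II}
\end{align}

\begin{proof}[Proof of \eqref{eq:I}]
Apply Lemma \ref{lem:key} to the family consisting of the pairs $(g_b,dz^b)$ and
$(e_a,-dx^a)$. The assumption holds because $\zeta_b(x^c)\,dz^b-dx^c=0$. The
left hand side in the lemma is
\[
\beta(f,g)-\beta(e,g)-\beta(f,e)+\beta(e,e),
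\]
which is the left hand side of \eqref{eq:I}. Since $L_m\,dx^a=0$, we have
$M^c_m=\zeta_b(x^c)\,d(\partial_mz^b)$. Thus $M=A_{xz}=A_{xy}+A_{yz}$ by
\eqref{eq:A}. Finally, $\Tr(A_{xy}\wedge A_{xy})=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:II}]
Apply Lemma \ref{lem:key} to the pairs $([e_a,f_b],\,dx^a\wedge dy^b)$. Here
$\pi([e_a,f_b])=\partial_a(\eta_bx^c)\,\partial_c$, and the assumption holds
because $d(\eta_bx^c)\wedge dy^b=d(dx^c)=0$. We have
$M^c_m=d(\eta_bx^c)\wedge d(\partial_my^b)$, that is,
$M=d(\gamma^{-1})\wedge d\gamma=-A_{xy}\wedge A_{xy}$. Hence
\begin{equation}\label{eq:T}
T(e,f,f)-T(e,f,e)=\Tr(A_{xy}^3).
\end{equation}

It remains to express the left hand side through $h$ and $\beta$. For any three
frames,
\begin{align*}
T(e,f,g)-T(f,e,g)&=d\beta(e,f)&&\text{by \eqref{ax:symm},}\\
T(e,f,g)-T(e,g,f)&=d\beta(f,g)&&\text{by \eqref{ax:inv},}\\
T(e,e,g)&=3h(e)&&\text{since $\rho_g=\rho_e$ on $[e_a,e_b]\in\Omega^1_X$.}
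\end{align*}
The second and third relations give
\[
T(e,f,e)=T(e,e,f)+d\beta(f,e)=3h(e)-d\beta(e,f).
\]
The first relation and this formula, with $e$ and $f$ interchanged, give
\[
T(e,f,f)=T(f,e,f)+d\beta(e,f)=3h(f)+2\,d\beta(e,f).
\]
Substituting into \eqref{eq:T} and dividing by $3$, we obtain \eqref{eq:II}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
Choose the cover in \ref{sss:class} so fine that each $\cV_i$ has a frame
$e^{(i)}$ over some coordinate system on $U_i$. These coordinate systems
trivialize $\cT_X$. Let $A_{ij}$ be the resulting differences of connections.
Put
\[
h_i=h_{\cV_i}(e^{(i)}),\qquad \beta_{ij}=\beta(\phi_{ij}e^{(i)},e^{(j)}).
\]
The forms $h_i$ are closed by Lemma \ref{lem:closed}.

Apply \eqref{eq:II} to the frames $\phi_{ij}e^{(i)}$ and $e^{(j)}$ of $\cV_j$. By
\eqref{eq:glue} and \eqref{eq:equiv} we have
$h_{\cV_j}(\phi_{ij}e^{(i)})=h_i-H_{ij}$, so
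\[
H_{ij}+(h_j-h_i+d\beta_{ij})=\tfrac13\Tr(A_{ij}^3).
\]

Apply \eqref{eq:I} to the frames $e=\phi_{jk}\phi_{ij}e^{(i)}$,
$f=\phi_{jk}e^{(j)}$ and $g=e^{(k)}$ of $\cV_k$. Here $\beta(f,g)=\beta_{jk}$,
and $\beta(e,f)=\beta_{ij}$ because $\phi_{jk}$ preserves the pairing. By
\eqref{eq:glue} and \eqref{eq:equiv} we have $\beta(e,g)=\beta_{ik}-B_{ijk}$, so
\[
B_{ijk}+(\beta_{jk}-\beta_{ik}+\beta_{ij})=-\Tr(A_{ij}\wedge A_{jk}).
\]

Thus $(B,H)$ differs from the cocycle \eqref{eq:ch} for $\cT_X$ by the coboundary
\eqref{eq:cobound}. Its class is $2\ch_2(\cT_X)=2\ch_2(\Omega^1_X)$. \qed

\end{document}
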